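\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\EQ}{\mathbf E_{\mathbf Q}}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\title[Gumbel fluctuations of the maximal potential energy]{Gumbel fluctuations of the maximal potential energy of biased random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Shi proved that the largest potential seen in $n$ steps by a slow randomly biased walk on a Galton--Watson tree is asymptotic to $\frac12(\log n)^2$. Under the same assumptions, we show that it equals $\frac12(\log n)^2-\log n\,\log\log n$ up to fluctuations of order $\log n$. These fluctuations converge to a Gumbel law which does not depend on the realization of the environment. We also find the almost sure upper and lower limits of the second-order term. The main step is an exact equivalent for the probability that one excursion reaches a high potential.
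\end{abstract}

\maketitle

\section{Introduction}

Consider a supercritical Galton--Watson tree $\T$ with root $\varnothing$. Write $\pa x$ for the parent of a vertex $x$ and $|x|$ for its generation, and give the root an artificial parent $\pa\varnothing\notin\T$. An environment $\omega$ assigns to each vertex $x$ positive transition probabilities $\omega(x,y)$ towards its neighbours. We suppose that the vectors $(\omega(x,y)/\omega(x,\pa x):\ \pa y=x)$, lengths included, are i.i.d. The randomly biased walk $(X_n)$ is the Markov chain started at $\varnothing$ with these transition probabilities. Its law is $P_\omega$, the law of $(\T,\omega)$ is $\PP$, and $\mathbb P:=\PP\otimes P_\omega$. A star, as in $\PP^*$ or $\mathbb P^*$, means conditioning on the survival of $\T$.

This model is due to Lyons and Pemantle \cite{LP}. It is governed by the \textbf{potential}, the branching random walk given by $V(\pa\varnothing)=V(\varnothing):=0$ and
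\[
V(y):=V(x)-\log\frac{\omega(x,y)}{\omega(x,\pa x)}\qquad\text{if }\pa y=x\in\T .
\]
Our standing assumptions are those of \cite{HS}:
\begin{equation}\label{boundary}
\E\sum_{|x|=1}\ee^{-V(x)}=1,\qquad \E\sum_{|x|=1}V(x)\ee^{-V(x)}=0,
\end{equation}
and, for some $\delta>0$, with $N$ the number of children of the root,
\begin{equation}\label{moments}
\E\sum_{|x|=1}\big(\ee^{-(1+\delta)V(x)}+\ee^{\delta V(x)}\big)+\E(N^{1+\delta})<\infty .
\end{equation}
Put $\sigma^2:=\E\sum_{|x|=1}V(x)^2\ee^{-V(x)}$. The martingales $W_n:=\sum_{|x|=n}\ee^{-V(x)}$ and $D_n:=\sum_{|x|=n}V(x)\ee^{-V(x)}$ satisfy
\begin{equation}\label{WD}
W_n=n^{-1/2+o(1)},\qquad D_n\to D_\infty\in(0,\infty),\qquad \PP^*\text{-a.s.}
\end{equation}
See \cite[Theorem 1.3]{HSmin} for the first statement and \cite{BK,Aid} for the second. On extinction, $D_\infty=0$.

Under these assumptions the walk is recurrent \cite{LP,Far} and very slow. Faraud, Hu and Shi \cite{FHS} showed that $\max_{k\le n}|X_k|$ grows like $(\log n)^3$. Hu and Shi \cite{HSslow} found the limit law of $|X_n|/(\log n)^2$ and the asymptotics of the local time at the root. The range and the heavy range are studied in \cite{AC,AD,Chen}.

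Our subject is the \textbf{maximal potential energy} $V_n^*:=\max_{0\le k\le n}V(X_k)$. The main theorem of Hu and Shi \cite{HS} is
\begin{equation}\label{old}
\frac{V_n^*}{(\log n)^2}\to\frac12,\qquad\mathbb P^*\text{-a.s.}
\end{equation}
They derive it from the estimate $\gamma_r=\exp(-(1+o(1))\sqrt{2r})$, $\PP^*$-a.s., where
\[
\gamma_r:=P_\omega\big(\text{the walk visits }\{x\in\T:V(x)\ge r\}\text{ before }\pa\varnothing\big).
\]
Andreoletti and Kagan \cite{AK} later counted, on a logarithmic scale, the visited vertices with potential above $(\log n)^\alpha$ for $1<\alpha<2$. For $V_n^*$ itself we know of no result sharper than \eqref{old}.

We obtain the next term of $V_n^*$ and its limit law. No non-lattice condition is needed.

\begin{theorem}\label{t:gumbel}
Assume \eqref{boundary} and \eqref{moments}. There is a constant $K\in(0,\infty)$ such that, for every $t\in\R$,
\[
P_\omega\Big(V_n^*\le\tfrac12(\log n)^2-\log n\,\log\log n+t\log n\Big)\longrightarrow\exp\Big(-\frac{K\sigma^2}{4}\,\ee^{-t}\Big)
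\]
in $\PP^*$-probability. In particular, the same limit holds under $\mathbb P^*$.
\end{theorem}

Almost surely, the second-order term oscillates. The following statement contains \eqref{old}.

\begin{theorem}\label{t:as}
Assume \eqref{boundary} and \eqref{moments}. Then, $\mathbb P^*$-a.s.,
\[
\liminf_{n\to\infty}\frac{V_n^*-\frac12(\log n)^2}{\log n\,\log\log n}=-1,\qquad
\limsup_{n\to\infty}\frac{V_n^*-\frac12(\log n)^2}{\log n\,\log\log n}=0 .
\]
\end{theorem}

Both results rest on the exact behaviour of $\gamma_r$.

\begin{theorem}\label{t:exc}
Assume \eqref{boundary} and \eqref{moments}. With the same constant $K$, as $r\to\infty$,
\[
\ee^{\sqrt{2r}}\,\gamma_r\to KD_\infty\quad\text{in $\PP$-probability},\qquad
\E(\gamma_r)\sim\frac K\ee\,\sqrt{2r}\;\ee^{-\sqrt{2r}} .
\]
\end{theorem}

The constant $K$ is obtained as a limit, in \eqref{K}; we do not have a closed form for it.

The proof in \cite{HS} is a second moment argument. We work instead with the recursion satisfied by $\gamma_r$. In the subdiffusive regime, such recursions were analysed by Hu \cite{Hu} and by Rousselin \cite{Rou}, who showed that a normalized conductance converges to the limit of the additive martingale. We read the recursion as a Feynman--Kac formula whose killing rate depends on the solution. This idea is borrowed from Bramson \cite{Bra} and from Lalley and Shao \cite{LS}. Our use of optional stopping is modelled on the classical treatment of a martingale stopped at a given distance from its maximum \cite{Leh,AY}.

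Section \ref{s:outline} reduces Theorems \ref{t:gumbel} and \ref{t:as} to estimates for one excursion. Section \ref{s:prelim} introduces a killed one-dimensional walk, and Section \ref{s:main} uses it to prove these estimates. Facts on centred random walks are collected in Appendix \ref{s:app}.

The letters $c,C$ denote positive constants which may change from line to line and, unless indicated, depend only on the law of the environment. We write $a\asymp b$ if $ca\le b\le Ca$. For $v,x\in\T$, $v<x$ means that $v$ is a strict ancestor of $x$, and $\overline V(x):=\max_{v\le x}V(v)$. The $\sigma$-field generated by the first $n$ generations and their potentials is $\mathscr F_n$.

\section{Proof of Theorems \ref{t:gumbel} and \ref{t:as}: reduction to one excursion}\label{s:outline}

Let $R_0:=0$ and let $R_n$ be the time of the $n$-th visit to $\pa\varnothing$. Under $P_\omega$, the variables $h_i:=(2\max_{R_{i-1}\le k\le R_i}V(X_k))^{1/2}$ are i.i.d., and
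\[
P_\omega(h_i\ge\ell)=\ee^{-\ell}\,\Gamma(\ell),\qquad\text{where }\Gamma(\ell):=\ee^{\ell}\gamma_{\ell^2/2},\quad\ell\ge0 .
\]
Besides Theorem \ref{t:exc}, we use two almost sure estimates. The first is proved in Section \ref{ss:thm}, and the second at the end of the present section.

\begin{lemma}\label{l:Gamma}
$\PP^*$-a.s., $\liminf_{\ell\to\infty}\Gamma(\ell)>0$, and $\sum_{\ell=1}^\infty\Gamma(\ell)\,\ell^{-1-\varepsilon}<\infty$ for all $\varepsilon>0$.
\end{lemma}

\begin{lemma}\label{l:R}
$\mathbb P^*$-a.s., $R_n=n(\log n)^{1+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:gumbel}]
By \cite[Proposition 2.4]{HSslow}, the number of visits to $\varnothing$ up to time $n$, divided by $n/\log n$, converges in $\mathbb P^*$-probability to $\sigma^2/(4D_\infty\,\omega(\varnothing,\pa\varnothing))$. Each visit is followed, independently, by a jump to $\pa\varnothing$ with probability $\omega(\varnothing,\pa\varnothing)$. So the number of excursions completed by time $n$ is equivalent, in $\mathbb P^*$-probability, to
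\[
\nu_n:=\frac{\sigma^2}{4D_\infty}\,\frac n{\log n}.
\]
For each $\varepsilon>0$, $P_\omega(V_n^*<r)$ therefore lies between $(1-\gamma_r)^{(1+\varepsilon)\nu_n}$ and $(1-\gamma_r)^{(1-\varepsilon)\nu_n}$, up to an error which tends to $0$ in $\PP^*$-probability, uniformly in $r$. If $r$ is the threshold in the theorem, then $\sqrt{2r}=\log n-\log\log n+t+o(1)$. Theorem \ref{t:exc} gives $\nu_n\gamma_r\to\frac14K\sigma^2\ee^{-t}$ in $\PP^*$-probability. As the limit is continuous in $t$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}]
Fix an environment satisfying Lemma \ref{l:Gamma}, and let $\varepsilon>0$. Then $\sum_nP_\omega(h_n\ge\log n+\log\log n)=\infty$. On the other hand, grouping the $n$ according to the integer part of the threshold,
\[
\sum_{n\ge3}P_\omega\big(h_n\ge\log n+(1+\varepsilon)\log\log n\big)\le C_\varepsilon\sum_{\ell\ge1}\Gamma(\ell)\,\ell^{-1-\varepsilon}<\infty .
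\]
Moreover, $P_\omega(\max_{i\le n}h_i<\log n-\varepsilon\log\log n)\le\exp(-c(\omega)(\log n)^\varepsilon)$ for large $n$, which is summable along powers of $2$. By the Borel--Cantelli lemmas and monotonicity, $(\max_{i\le n}h_i-\log n)/\log\log n$ has upper limit $1$ and lower limit at least $0$.

If $R_j\le n<R_{j+1}$, then $\max_{i\le j}h_i\le\sqrt{2V_n^*}\le\max_{i\le j+1}h_i$, and $\log j=\log n-(1+o(1))\log\log n$ by Lemma \ref{l:R}. Hence $(\sqrt{2V_n^*}-\log n)/\log\log n$ has upper limit $0$ and lower limit at least $-1$. By Theorem \ref{t:gumbel} it tends to $-1$ in probability, so the lower limit is $-1$. Taking squares completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:R}]
Let $N_x$ be the number of jumps from $\pa x$ to $x$ during an excursion from $\pa\varnothing$. Then $R_n+1$ is a sum of $n$ independent copies of $2\mathcal N$, where $\mathcal N:=\sum_{x\in\T}N_x$. The one-dimensional formulas give $E_\omega N_x=\ee^{-V(x)}$ and $P_\omega(N_x\ge1)=1/\sum_{v\le x}\ee^{V(v)}$. Given $N_x\ge1$, the variable $N_x$ is geometric, so
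\begin{equation}\label{N2}
E_\omega (N_x^2)\le2\ee^{-2V(x)}\sum_{v\le x}\ee^{V(v)} .
\end{equation}
Below, $(S_n)$ is the centred walk of the many-to-one formula \eqref{mto}.

\emph{Upper bound.} We truncate the tree in the spirit of \cite{HSslow}. For $\ell\ge1$, let $\mathcal D_\ell$ be the set of $x$ such that $\overline V(v)-V(v)<\ell$ for all $v<x$, and let $U_\ell:=\sum_{x\in\mathcal D_\ell}\ee^{-V(x)}$. To leave $\mathcal D_\ell$, the excursion must hit some $x\in\mathcal D_\ell$ with $\overline V(x)\ge V(x)+\ell$. This has probability at most $\ee^{-\ell}U_\ell$, so $E_\omega(\mathcal N\wedge\ee^\ell)\le2U_\ell$.

In any stretch of $C\ell^2$ steps, $S$ drops by $\ell$ with probability at least $c$. By \eqref{mto}, \eqref{A:koz} and the Markov property at time $\lfloor n/2\rfloor$, for each $\alpha>0$,
\[
\E\big[U_\ell;\ \inf V\ge-\alpha\big]\le C_\alpha\sum_{n\ge0}(n+1)^{-1/2}\ee^{-cn/\ell^2}\le C_\alpha\ell .
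\]
Since $\inf V>-\infty$ a.s., we get $\sum_j2^{-j(1+\varepsilon)}U_{2^j}<\infty$ a.s. Hence $E_\omega[\mathcal N/(1+\log\mathcal N)^{1+\varepsilon}]<\infty$, that is, $\sum_nP_\omega(\mathcal N\ge a_n)<\infty$ for $a_n:=n(\log n)^{1+\varepsilon}$. As $a_n/n$ increases to infinity, this implies $R_n=o(a_n)$ a.s., by Feller's theorem \cite{Fel} (or by the law of large numbers if the mean is finite).

\emph{Lower bound.} Let $0<\varepsilon<\frac12$, $k:=\lfloor j^{2-2\varepsilon}\rfloor$, and let $\mathcal N_j$ be the sum of the $N_x$ over $|x|\le k$, $\overline V(x)\le j/2$. The non-negative variable $\sum_{i\le k}W_i-E_\omega\mathcal N_j$ has mean at most $(k+1)\Q(\max_{i\le k}S_i>j/2)$, which is summable in $j$. By \eqref{WD}, $E_\omega\mathcal N_j=j^{1-\varepsilon+o(1)}$, $\PP^*$-a.s.

Minkowski's inequality and \eqref{N2} give $E_\omega(\mathcal N_j^2)\le2(k+1)\ee^{j/2}(E_\omega\mathcal N_j)^2$. So a sum of $2^j$ independent copies of $\mathcal N_j$ is below half its mean with probability at most $8(k+1)\ee^{j/2}2^{-j}$. This is summable, whence $R_{2^j}\ge2^jj^{1-\varepsilon+o(1)}$ a.s. We conclude by monotonicity.
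\end{proof}

\section{Preliminaries: a killed random walk}\label{s:prelim}

The many-to-one formula (see \cite[Section 3]{HS}) provides a random walk $(S_n)$, under a probability $\Q$, such that for $S_0=0$ and measurable $g\ge0$,
\begin{equation}\label{mto}
\E\sum_{|x|=n}\ee^{-V(x)}g\big(V(v),\,v\le x\big)=\EQ\, g(S_0,\dots,S_n).
\end{equation}
Its steps are centred, have variance $\sigma^2>0$, and have some finite exponential moments on both sides. Set
\[
T_a:=\inf\{n\ge0:S_n\ge a\},\qquad T^-_a:=\inf\{n\ge0:S_n\le a\},\qquad J_a:=\sum_{n<T_a}\ee^{S_n-a}.
\]

Let $\psi(t):=t/(1+t)$. Denote by $\gamma^{(x)}_r$ the analogue of $\gamma_r$ for the subtree rooted at $x$, with potential $V-V(x)$. We have $\gamma_r=1$ for $r\le0$. The Markov property and recurrence give
\begin{equation}\label{rec}
\gamma_r=\psi\Big(\sum_{|x|=1}\ee^{-V(x)}\gamma^{(x)}_{r-V(x)}\Big),\qquad r>0 .
\end{equation}

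Let $\mathcal A\subset\T$ be a finite set in which no vertex is an ancestor of another, and suppose that $\sum_{v<x}\ee^{V(v)}\le\Omega$ for all $x\in\mathcal A$. Then, for all $r\in\R$,
\begin{equation}\label{anti}
\gamma_r\ge\frac{\Sigma}{1+\Omega\Sigma},\qquad\text{where }\Sigma:=\sum_{x\in\mathcal A}\ee^{-V(x)}\gamma^{(x)}_{r-V(x)} .
\end{equation}
This is clear if $\mathcal A=\{\varnothing\}$. Otherwise, use induction on the height of $\mathcal A$ and the subadditivity of $t\mapsto t/(1+(\Omega-1)t)$. They show that the sum in \eqref{rec} is at least $\Sigma/(1+(\Omega-1)\Sigma)$, and \eqref{anti} follows.

Define
\[
m(r):=\E(\gamma_r),\qquad f(r,y):=\E\frac{\gamma_r}{1+(\ee^y-1)\gamma_r}\quad(y\ge0),\qquad u(\rho,y):=\E\,\psi(\ee^y\gamma_{\rho+y})\quad(y\in\R).
\]
These functions are positive, $f(r,0)=m(r)$, and $m(r)\to0$ as $r\to\infty$ by recurrence. The function $f$ is non-increasing in both variables, and $u$ is non-increasing in $\rho$. For $s\ge0$,
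\begin{equation}\label{easy}
f(r,y+s)\ge\ee^{-s}f(r,y),\qquad u(\rho,y+s)\le\ee^su(\rho+s,y)\le\ee^s u(\rho,y).
\end{equation}
For $y\ge0$,
\begin{equation}\label{uf}
u(\rho,y)\le\ee^yf(\rho+y,y)\le(1+\ee^{-y})\,u(\rho,y).
\end{equation}

Let $y\ge0$ and $r=\rho+y>0$. For $|x|=1$ put $\xi_x:=\ee^{y-V(x)}\gamma^{(x)}_{r-V(x)}$. By \eqref{rec} and \eqref{mto},
\begin{align*}
\E\,\psi\Big(\sum_x\xi_x\Big)&=\ee^yf(r,y),\\
\E\sum_x\psi(\xi_x)&=\E\sum_xu(\rho,y-V(x))=\ee^y\,\EQ f\big(r-S_1,\log(1+\ee^{y-S_1})\big).
\end{align*}
Since $\psi$ is subadditive, we may define a \emph{killing probability} $q(\rho,y)\in[0,1)$ by
\begin{equation}\label{q}
1-q(\rho,y):=\frac{\E\,\psi(\sum_x\xi_x)}{\E\sum_x\psi(\xi_x)}=\frac{f(r,y)}{\EQ f(r-S_1,\log(1+\ee^{y-S_1}))}.
\end{equation}

Now fix a parameter $r$ and starting values $S_0\le M_0$. Set
\[
M_n:=\log\Big(\ee^{M_0}+\sum_{j=1}^n\ee^{S_j}\Big),\quad Y_n:=M_n-S_n,\quad q_n:=q(r-M_n,Y_n),\quad\Pi_n:=\prod_{j<n}(1-q_j),
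\]
where $q_n$ is defined for $n<T_r$. We have $\ee^{Y_{n+1}}=1+\ee^{Y_n-(S_{n+1}-S_n)}$. So \eqref{q} says that $\Pi_nf(r-S_n,Y_n)$, stopped at $T_r$, is a bounded martingale. For every stopping time $T\le T_r$,
\begin{equation}\label{FK}
f(r-S_0,Y_0)=\EQ\big[\Pi_T\,f(r-S_T,Y_T)\big].
\end{equation}
Using independent uniform variables, we kill the walk at time $n<T_r$ with probability $q_n$. Let $\zeta$ be the killing time, infinite if there is no killing. Then $\Q(\zeta\ge n\mid S)=\Pi_n$ for $n\le T_r$. Note also that
\begin{equation}\label{YT}
\exp(Y_{T_b})\le\ee^{M_0-b}+1+J_b .
\end{equation}

The next two lemmas show that the killing acts as a barrier. The embedded Galton--Watson tree in the first proof is a variant of the one in \cite[Section 4.1]{HS}.

\begin{lemma}\label{l:growth}
There are $\eta,\kappa_0\in(0,1)$ such that, for all $\rho\in\R$ and $s\ge0$,
\begin{align}
u(\rho,y+s)&\ge\eta\,u(\rho,y),&&y\in\R,\label{g1}\\
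u(\rho,y+s)&\ge\eta\min\{1,\ee^{\kappa_0s}u(\rho,y)\},&&y\ge0.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
The mean number of $x$ with $|x|=n$ and $V(x)\ge1$ is at least $\ee\,\Q(S_n\ge1)$, which tends to $\ee/2>1$. So we can fix $n_0$ and $A$ such that the mean number of $x$ with $|x|=n_0$, $V(x)\ge1$ and $\overline V(x)\le A$ exceeds $1$. Repeating this selection from each selected vertex gives a supercritical Galton--Watson tree $\mathbb G$. Each of its generations raises the potential by an amount in $[1,A]$.

Let $\mathcal A_s$ be the set of vertices of $\mathbb G$ with potential at least $s$ whose strict ancestors in $\mathbb G$ have potential less than $s$. For $x\in\mathcal A_s$ we have $s\le V(x)\le s+A$ and, by summing a geometric series, $\sum_{v<x}\ee^{V(v)}\le C\ee^s$. Moreover, $\#\mathcal A_s$ is at least the number of vertices in generation $\lfloor s/A\rfloor$ of $\mathbb G$ with an infinite line of descent in $\mathbb G$. Hence $\PP(\#\mathcal A_s\ge c\,\ee^{\kappa_0s})\ge c$ for some $\kappa_0>0$ and all $s\ge0$.

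Given $\mathcal A_s$, the variables $\chi_x:=\ee^y\gamma^{(x)}_{\rho+y}$, $x\in\mathcal A_s$, are i.i.d. Let $\chi$ be their sum. By \eqref{anti},
\[
\frac1{\psi(\ee^{y+s}\gamma_{\rho+y+s})}\le1+C\ee^{-y}+\frac{\ee^A}{\chi}.
\]
For $y\ge0$ the right-hand side is at most $C/\psi(\chi)$. Since $\psi(t)\le1-\ee^{-t}\le2\psi(t)$, we have $\E[\psi(\chi)\mid\mathcal A_s]\ge\frac12(1-\exp(-u(\rho,y)\#\mathcal A_s))$. This proves \eqref{g2}. For \eqref{g1}, use the same inequality with a single vertex $x\in\mathcal A_s$, and note that $\ee^{-y}\le1/\chi_x$.
\end{proof}

Let $L(\rho)$ be the least integer $k\ge0$ with $u(\rho,k)\ge\eta$. It is finite by \eqref{g2}, and non-decreasing in $\rho$. It tends to infinity with $\rho$, because $u(\rho,k)\le\ee^km(\rho)$.

\begin{lemma}\label{l:q}
We have $L(\rho+1)\le L(\rho)+C$ for all $\rho$. There is $\kappa>0$ such that, for $y\ge0$ and $\rho+y>0$,
\[
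c\,\one_{\{y\ge L(\rho)\}}\le q(\rho,y)\le C\ee^{-\kappa(L(\rho)-y)} .
\]
\end{lemma}

\begin{proof}
Write $L=L(\rho)$. By \eqref{easy} and \eqref{g1}, $u(\rho+1,L)\ge\ee^{-1}u(\rho,L+1)\ge\eta^2/\ee$. Now \eqref{g2} gives the first assertion.

Write $u=u(\rho,y)$. If $y\ge L$, then $u\ge\eta^2$ by \eqref{g1}. If $0\le y\le L-1$, then $u\le\ee^{-\kappa_0(L-1-y)}$, by \eqref{g2} and the inequality $u(\rho,L-1)<\eta$. So it suffices to prove $cu\le q(\rho,y)\le Cu^{\delta_1}$ for some $\delta_1>0$.

By \eqref{easy} and \eqref{g1}, for all real $v$,
\[
c\min\{1,\ee^{-v}\}\,u\le u(\rho,y-v)\le C(1+\ee^{-v})\,u .
\]
Thus $\Xi:=\sum_{|x|=1}u(\rho,y-V(x))$ satisfies $\Xi\le C(N+W_1)u$ and $\E\,\Xi\asymp u$. By definition, $q(\rho,y)=\E\Delta/\E\,\Xi$, where $\Delta:=\sum_x\psi(\xi_x)-\psi(\sum_x\xi_x)$. Elementary algebra gives
\[
\Delta\le\sum_x\psi(\xi_x)\min\Big\{1,\sum_{x'\ne x}\psi(\xi_{x'})\Big\},\qquad\Delta\ge\psi(\xi_x)\psi(\xi_{x'})\quad\text{for }x\ne x'.
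\]
The $\xi_x$ are independent given $\mathscr F_1$. As $\PP(N\ge2)>0$, the second inequality yields $\E\Delta\ge cu^2$. The first one and Jensen's inequality yield $\E\Delta\le\E[\Xi\min\{1,\Xi\}]\le\E(\Xi^{1+\delta_1})$ for $0<\delta_1\le1$. Finally, $\E[(N+W_1)^{1+\delta_1}]<\infty$ for small $\delta_1$, by \eqref{moments} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{l:slow}
As $r\to\infty$, $f(r-s,y)/m(r)\to1$, locally uniformly in $s\in\R$ and $y\ge0$. For each $\varepsilon>0$, we have $m(r-s)\le C_\varepsilon\ee^{\varepsilon s}m(r)$ for all $r\in\R$ and $s\ge0$.
\end{lemma}

\begin{proof}
Fix $y\ge0$ and $b\ge1$. Take $(S_0,M_0)=(0,y)$ and $T=T_b$. By Lemma \ref{l:q}, $\Pi_T\to1$ a.s.\ as $r\to\infty$. With $b=1$, \eqref{FK} gives
\begin{equation}\label{ratio}
\liminf_{r\to\infty}\frac{f(r,y)}{f(r-1,y)}\ge\Q(Y_{T_1}\le y).
\end{equation}
By \eqref{YT}, the right-hand side tends to $1$ as $y\to\infty$. Since $\ee^{-y}m\le f(\cdot,y)\le m\le1$, the second assertion follows.

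Let $Y^0$ be the process $Y$ built from the same path with $M_0=0$. Then $0\le Y_T-Y^0_T\le\ee^{y-b}$, and $\EQ f(r-S_T,Y_T^0)\ge m(r)$ by \eqref{FK}. So \eqref{FK} and \eqref{easy} imply
\[
\exp(\ee^{y-b})\,f(r,y)\ge m(r)-\EQ[(1-\Pi_T)\,m(r-S_T)]=(1-o(1))\,m(r).
\]
The last step is dominated convergence, based on the second assertion and \eqref{A:over}. Letting $b\to\infty$ shows that $f(r,y)\sim m(r)$. Then \eqref{ratio} yields $m(r-1)\sim m(r)$. Local uniformity follows from monotonicity.
\end{proof}

\section{Location of the barrier and proof of Theorem \ref{t:exc}}\label{s:main}

For large $r$, define $\Lambda(r)>1$ by
\[
m(r)=\Lambda(r)\,\ee^{-\Lambda(r)} .
\]
The function $\Lambda$ is non-decreasing and tends to infinity. By Lemma \ref{l:slow},
\begin{equation}\label{Lslow}
\Lambda(r)-\Lambda(r-s)=o(1+s),\qquad\text{uniformly in }0\le s\le r/2 .
\end{equation}
The proof depends on two lemmas. The first identifies $\Lambda$ with the position of the barrier and with the typical size of $\gamma$.

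\begin{lemma}\label{l:profile}
Let $\rho\to\infty$ and $\Lambda=\Lambda(\rho)$.

{\rm(i)} We have $L(\rho)=\Lambda+O(1)$ and, uniformly in $0\le y\le\Lambda$,
\[
\ee^{\Lambda}f(\rho+y,y)=(1+o(1))(\Lambda-y)+O(1).
\]

{\rm(ii)} If $s=s(\rho)$ is bounded, then $\ee^\Lambda\gamma_{\rho+\Lambda+s}\to D_\infty$ in $\PP$-probability.
\end{lemma}

A centred walk killed at distance $\Lambda$ below its maximum dies at rate about $1/\Lambda$ per unit of height gained. This suggests $\Lambda'\approx1/\Lambda$, that is, $\Lambda\approx\sqrt{2r}$. To find $\Lambda$ up to $o(1)$ we need the term of order $\Lambda^{-2}$ in this rate. The second lemma computes it over a block of height $b$, with an error that does not grow with $b$.

\begin{lemma}\label{l:block}
There is $C_0\ge1$ with the following property. For each $b\ge2$ there is a Lipschitz periodic (possibly constant) function $g_b$ such that, for each $A>0$ and all large $r$,
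\[
\Big|\Lambda^2\Big(\EQ\big[\Pi_T\,\ee^{S_T/(\Lambda+a)}\big]-1\Big)-\mu_b\big(g_b(\Lambda)-a\big)\Big|\le C_0\ee^y
\]
whenever $|a|\le A$ and $0\le y\le\frac52\log\Lambda$. Here $\Lambda=\Lambda(r)$, $(S_0,M_0)=(0,y)$, $T=T_b$ and $\mu_b:=\EQ S_T\ge b$.
\end{lemma}

Section \ref{ss:thm} deduces Theorem \ref{t:exc} and Lemma \ref{l:Gamma} from these lemmas. After some preparation in Section \ref{ss:near}, we prove Lemma \ref{l:profile} in Section \ref{ss:profile} and Lemma \ref{l:block} in Section \ref{ss:block}.

\subsection{Proof of Theorem \ref{t:exc} and Lemma \ref{l:Gamma}}\label{ss:thm}

Let $C_2:=1+\sup_{b\ge2}\EQ J_b$ for $S_0=0$, which is finite by \eqref{A:J}, and let $C_1:=2C_0C_2$. Fix $b\ge2$ and $T=T_b$. Let $g$ be one of the two functions $g_b\pm C_1/\mu_b$. Choose $\lambda_0\ge5+\sup|g|$. Define $\lambda(t):=\lambda_0$ for $t<0$, and define $\lambda(t)$ and $F(t)$ for $t\ge0$ by
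\[
t=\int_{\lambda_0}^{\lambda(t)}\Big(1-\frac1x\Big)\big(x+g(x)\big)\,\mathrm dx,\qquad F(t):=\lambda(t)\,\ee^{-\lambda(t)} .
\]
On $(-\infty,0)$, set $F:=1$ for the sign $+$ and $F:=0$ for the sign $-$. If $\bar g$ is the mean of $g$ over a period, then $t=\frac12\lambda^2+(\bar g-1)\lambda+O(\log\lambda)$. Therefore
\begin{equation}\label{lambda}
\lambda(t)=\sqrt{2t}+1-\bar g+o(1),\qquad t\to\infty .
\end{equation}

For $t>0$ we have $-F'/F=1/(\lambda+g(\lambda))$, and this function of $t$ has derivative $O(\lambda^{-3})$ a.e. Also, $F(t-s)=O(\ee^{\varepsilon s}F(t))$ for each $\varepsilon>0$, uniformly in $s,t\ge0$. Write $\lambda=\lambda(t)$. Splitting according to whether $S_T\le\lambda^{1/4}$ and using \eqref{A:over}, we get, as $t\to\infty$,
\begin{equation}\label{Fexp}
\EQ\Big|\frac{F(t-S_T)}{F(t)}-\ee^{S_T/(\lambda+g(\lambda))}\Big|=o(\lambda^{-2}),\qquad
\frac{F(t-S_T)\,\lambda^2}{F(t)\,\lambda(t-S_T)^2}\to1\quad\text{in }L^2(\Q).
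\end{equation}

\emph{Upper bound.} Take the sign $+$. We claim that there is an integer $j$ such that $m(r)\le F(r-j)$ for all $r$.

Suppose not. For each $j\ge1$, the set of $r$ where the inequality fails is non-empty and contained in $[j,\infty)$. Pick $r_j$ in this set, at distance less than $1$ from its infimum, and put $t_j:=r_j-j$. Then $m(r_j-s)\le F(t_j-s)$ for all $s\ge1$. In particular,
\[
F(t_j)<m(r_j)\le F(t_j-1).
\]
Let $j\to\infty$. Since $m(r_j)\to0$, we have $t_j\to\infty$, and so $m(r_j)\sim F(t_j)$. Thus $\Lambda:=\Lambda(r_j)$ and $\lambda:=\lambda(t_j)$ differ by $o(1)$. Apply \eqref{FK}, \eqref{Fexp} and Lemma \ref{l:block}, with $y=0$ and $a=\lambda+g(\lambda)-\Lambda=g(\Lambda)+o(1)$:
\[
\frac{m(r_j)}{F(t_j)}\le\EQ\Big[\Pi_T\frac{F(t_j-S_T)}{F(t_j)}\Big]\le1+\frac{C_0-C_1+o(1)}{\lambda^2}.
\]
This is less than $1$ for large $j$, a contradiction.

\emph{Lower bound.} Take the sign $-$. We claim that there is an integer $j$ such that
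\begin{equation}\label{sub}
f(r,y)\ge F(r+j)\Big(1-\frac{2C_0\ee^y}{\lambda(r+j)^2}\Big)\qquad\text{for all }r\in\R,\ y\ge0 .
\end{equation}
If \eqref{sub} fails at $(r,y)$, then $t:=r+j\ge0$ and $\ee^y\le\lambda(t)^2$. Hence $m(r)\le\ee^yf(r,y)<\lambda(t)^2F(t)\le1$, which forces $r>0$.

Suppose that there is a failure for every $j\ge1$. Pick one, $(r_j,y_j)$, with $r_j$ at distance less than $1$ from the infimum of the failing values of $r$. Put $t_j:=r_j+j$ and $\lambda:=\lambda(t_j)$. Then $t_j\to\infty$ and $m(r_j)<\lambda^2F(t_j)\to0$, so $r_j\to\infty$. Since \eqref{sub} holds at $(r_j-1,0)$, Lemma \ref{l:slow} gives $m(r_j)\ge(1-o(1))F(t_j)$.

These two bounds show that $\Lambda:=\Lambda(r_j)\sim\lambda$, so $y_j\le\frac52\log\Lambda$ for large $j$. By Lemma \ref{l:profile}(i),
\[
F(t_j)>f(r_j,y_j)\ge f(r_j+y_j,y_j)\sim m(r_j).
\]
Thus again $m(r_j)\sim F(t_j)$ and $\Lambda-\lambda\to0$. Now use \eqref{FK}, and then \eqref{sub} at $(r_j-S_T,Y_T)$. By \eqref{YT}, \eqref{Fexp} and Lemma \ref{l:block},
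\[
\frac{f(r_j,y_j)}{F(t_j)}\ge1+\frac{C_1-C_0\ee^{y_j}-2C_0(\ee^{y_j-2}+C_2)-o(\ee^{y_j})}{\lambda^2}\ge1-\frac{2C_0\ee^{y_j}}{\lambda^2}
\]
for large $j$. This contradiction proves the claim.

\emph{Conclusion.} The two claims and \eqref{lambda} show that all limit points of $\Lambda(r)-\sqrt{2r}$ lie within $C_1/b$ of $1-\bar g_b$. The constant $C_1$ does not depend on $b$. So both of the following limits exist and are finite:
\begin{equation}\label{K}
\log K:=\lim_{b\to\infty}\bar g_b,\qquad\lim_{r\to\infty}\big(\Lambda(r)-\sqrt{2r}\big)=1-\log K .
\end{equation}
This is the stated equivalent of $m(r)$. Given $r$, define $\rho$ by $\rho+\sqrt{2\rho}=r$. Then $r-\rho-\Lambda(\rho)$ is bounded, and $\Lambda(\rho)=\sqrt{2r}-\log K+o(1)$. Lemma \ref{l:profile}(ii) completes the proof of Theorem \ref{t:exc}.\qed

\begin{proof}[Proof of Lemma \ref{l:Gamma}]
Apply Lemma \ref{l:profile}(i) and \eqref{uf} with $\rho=\frac12\ell^2-\ell-\log t$ and $y=\ell-v+\log t$, where $\ell^{-2}\le t\le\ell^2$. By \eqref{K}, $\Lambda(\rho)=\ell+O(1)$. So, for large $\ell$ and a suitable $C$,
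\begin{equation}\label{asymp}
\E\,\psi\big(t\,\ee^{\ell-v}\gamma_{\ell^2/2-v}\big)\asymp t\,\ee^{-v}(v-\log t)\qquad\text{if }C\le v-\log t\le\ell/2 .
\end{equation}
Taking $v=0$ and $t=\ell^{-1-\varepsilon}$, with $0<\varepsilon<1$, gives $\E\sum_\ell\psi(\Gamma(\ell)\ell^{-1-\varepsilon})<\infty$. The second assertion follows.

For the first assertion, monotonicity of $\gamma$ lets us restrict to integers $\ell$. Let $n:=\lfloor\ell^{1/2}\rfloor$, $t:=(\log\ell)^2$, and $\xi_x:=\ee^{\ell-V(x)}\gamma^{(x)}_{\ell^2/2-V(x)}$ for $|x|=n$. Consider the $\mathscr F_n$-measurable event
\[
\max_{|x|\le n}V(x)\le Cn,\qquad\min_{|x|=n}V(x)\ge\tfrac13\log n,\qquad D_n\ge(\log\ell)^{-1/2}.
\]
If $C$ is large, it holds $\PP^*$-a.s.\ for all large $\ell$. This follows from \eqref{WD} and the fact that $\E\sum_{|x|=n}\ee^{\delta V(x)}$ grows only exponentially.

On this event, $\sum_x\psi(t\xi_x)$ is a sum of conditionally independent $[0,1]$-valued variables. By \eqref{asymp}, its conditional mean is at least $ctD_n$. By Chernoff's bound, it is below half that mean with conditional probability at most $\exp(-c(\log\ell)^{3/2})$, which is summable. So $\sum_x\xi_x\ge cD_n$ for all large $\ell$, $\PP^*$-a.s. Finally, \eqref{anti} gives $1/\Gamma(\ell)\le n\ee^{Cn-\ell}+1/\sum_x\xi_x$.
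\end{proof}

\subsection{The killed walk near the barrier}\label{ss:near}

Fix $b\ge0$ and let $r\to\infty$. Put $T:=T_b$, $L:=L(r)$ and $w:=L^{1/4}$. From now on the terms $O(\cdot)$ and $o(\cdot)$ may depend on $b$, but are uniform in the starting points considered. The constants $c,C$ do not depend on $b$. An event is \emph{negligible} if its probability is $O(L^{-k})$ for every $k$.

Suppose $-L\le S_0\le0\le M_0$. Lemma \ref{l:q} gives, for $n<T$,
\begin{equation}\label{qn}
c\,\one_{\{S_n\le-L\}}\le q_n\le C\exp\big(CM_n-\kappa(S_n+L)\big).
\end{equation}
By the lower bound and Lemma \ref{l:soft}, we can fix $\beta\in(0,\kappa/2)$ such that
\begin{equation}\label{green}
\EQ\sum_{n\le T}\Pi_n\,\ee^{-\beta(S_n+L)}\le C .
\end{equation}
In particular, $\zeta\wedge T$ has finite mean, so Wald's identity applies to it. Also, $\EQ[S_\zeta^2;\zeta<T]=O(L^2)$. By the Cauchy--Schwarz inequality, negligible events can thus be ignored in expectations of $S_\zeta\one_{\{\zeta<T\}}$.

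\begin{claim}\label{c:escape}
Let $(S_0,M_0)=(z-L,0)$ with $0\le z\le L/2$, and let $\theta:=T_{-L/4}$. Then $\{M_\theta>1/L\}$ is negligible, and $\Q(\zeta\ge\theta)=\frac4{3L}(z+O(1))$.
\end{claim}

\begin{proof}
We have $M_\theta\le\ee^{-L/4}J_{-L/4}+\ee^{S_\theta}$, so the first assertion follows from \eqref{A:over} and \eqref{A:J}. While $M_n\le1/L$, \eqref{qn} gives $q_n|S_n+L|\le C\ee^{-\beta(S_n+L)}$. Hence $\EQ[|S_\zeta+L|;\zeta<\theta]=O(1)$ by \eqref{green}. Wald's identity and \eqref{A:over} now yield
\[
z=\EQ(S_{\zeta\wedge\theta}+L)=\tfrac34L\,\Q(\zeta\ge\theta)+O(1).\qedhere
\]
\end{proof}

\begin{claim}\label{c:approach}
Let $-L/2\le S_0\le0\le M_0\le3\log L$. Put $\tau:=T^-_{-L+w}$ and
\[
\mathcal G:=\{\tau<T,\ \zeta\ge\tau,\ M_\tau\le4\log L,\ S_\tau\ge-L+w/2\}.
\]
The events $\{\zeta<T,\,|S_\zeta+L|>w\}$, $\{\tau<T\}\setminus\mathcal G$ and $\{\zeta<T\}\setminus\mathcal G$ are negligible.
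\end{claim}

\begin{proof}
For $n<T$ we have $\ee^{M_n}\le L^3+\ee^bJ_b$. By \eqref{A:J}, outside a negligible event, $M_n\le4\log L$ for all $n<T$. If $M_n\le4\log L$ and $|S_n+L|>w$, then $q_n\le\ee^{-cw}\ee^{-\beta(S_n+L)}$ for large $r$, by \eqref{qn} and the bound $q_n\le1$. So the first event is negligible, by \eqref{green}. It contains $\{\zeta<\tau\wedge T\}$. Finally, $\{S_\tau<-L+w/2\}$ is negligible by \eqref{A:over}.
\end{proof}

On $\mathcal G$ we \emph{restart} at time $\tau$. The process $(S_{\tau+n}-M_\tau,M_{\tau+n}-M_\tau)$ is the killed chain with parameter $r':=r-M_\tau$, started from $(S_\tau-M_\tau,0)$. By Lemma \ref{l:q}, $0\le L-L(r')\le C\log L$. So Claim \ref{c:escape} applies to it, with
\[
z=S_\tau-M_\tau+L(r')\in[w/4,w].
\]
Let $\hat\theta$ be the first time after $\tau$ at which $S\ge M_\tau-L(r')/4$. On $\mathcal G$ we have $\hat\theta\le T$, and
\begin{equation}\label{return}
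\Q(\zeta\ge\hat\theta\mid\text{the past at time }\tau)=O(w/L).
\end{equation}
Together with Claim \ref{c:approach}, this shows that
\begin{equation}\label{killprob}
\Q(\zeta<T)=(1+o(1))\,\Q(\tau<T)+O(L^{-2}).
\end{equation}

\subsection{Proof of Lemma \ref{l:profile}}\label{ss:profile}

(i) Take $r=\rho$, $b=0$ and $(S_0,M_0)=(-y,0)$.

Suppose first that $0\le y\le L/2$. By \eqref{YT}, \eqref{A:over} and \eqref{A:J}, the laws of $(S_T,Y_T)$ are tight, and $S_T$ has a bounded exponential moment. By Lemma \ref{l:slow}, $f(r-S_T,Y_T)/m(r)\to1$ in $L^1(\Q)$, uniformly in $y$. So \eqref{FK}, \eqref{killprob} and \eqref{A:ruin} give
\begin{equation}\label{half}
\frac{f(r+y,y)}{m(r)}=\Q(\zeta\ge T)+o(1)=1-\frac yL+o(1).
\end{equation}

Suppose next that $L/2\le y\le L$, and apply \eqref{FK} at the time $\theta$ of Claim \ref{c:escape}. Outside a negligible event, $M_\theta\le1/L$ and $S_\theta\le-L/4+w$. In that case $f(r-S_\theta,Y_\theta)=(\frac34+o(1))\,m(r)$, by \eqref{half} and \eqref{easy}. The negligible event contributes $O(L^{-2}m(r))$, by Lemma \ref{l:slow} and the Cauchy--Schwarz inequality. By Claim \ref{c:escape},
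\begin{equation}\label{profL}
f(r+y,y)=\frac{m(r)}L\big[(1+o(1))(L-y)+O(1)\big].
\end{equation}
In view of \eqref{half}, this holds uniformly in $0\le y\le L$.

Fix a large constant $z$. By \eqref{uf} and \eqref{profL}, $u(r,L-z)\asymp\ee^Lm(r)/L$. On the other hand, $\eta\ee^{-z}\le u(r,L-z)\le1$. Hence $m(r)\asymp L\ee^{-L}$, that is, $\Lambda=L+O(1)$. Now (i) follows from \eqref{profL}, with monotonicity covering any $y\in[L,\Lambda]$.

\smallskip
(ii) By monotonicity we may assume that $s$ is constant. Put $r:=\rho+\Lambda+s$. Fix $n$, and let $\xi_x:=\ee^{\Lambda-V(x)}\gamma^{(x)}_{r-V(x)}$ for $|x|=n$. For $t\in\{1,2\}$,
\[
\E[\psi(t\xi_x)\mid\mathscr F_n]=u\big(\rho+s-\log t,\ \Lambda-V(x)+\log t\big).
\]
On $\{W_n<1/\ee\}$, all these $V(x)$ exceed $1$. On that event, (i), \eqref{uf} and \eqref{Lslow} give
\[
\limsup_{\rho\to\infty}\Big|\frac1t\sum_{|x|=n}\E[\psi(t\xi_x)\mid\mathscr F_n]-D_n\Big|\le CW_n .
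\]
Since $\psi(\xi)-\frac12\psi(2\xi)\ge\frac12\psi(\xi)^2$, comparing the two values of $t$ yields
\[
\limsup_{\rho\to\infty}\ \E\Big[\sum_{|x|=n}\psi(\xi_x)^2\Bigm|\mathscr F_n\Big]\le CW_n .
\]
This bounds the conditional variance of $\sum_x\psi(\xi_x)$, and also the conditional second moment of $\max_x\psi(\xi_x)$. Recall that $\xi=\psi(\xi)/(1-\psi(\xi))$, $W_n\to0$ and $D_n\to D_\infty$. We obtain, for each $\varepsilon>0$,
\[
\lim_{n\to\infty}\limsup_{\rho\to\infty}\PP(|\Sigma_n-D_\infty|>\varepsilon)=0,\qquad\Sigma_n:=\sum_{|x|=n}\xi_x .
\]
Let $\Omega_n:=\sum_{|v|<n}\ee^{V(v)}$. As soon as $r>\max_{|v|<n}V(v)$, \eqref{anti} and \eqref{rec} give
\[
\frac{\Sigma_n}{1+\ee^{-\Lambda}\Omega_n\Sigma_n}\le\ee^\Lambda\gamma_r\le\Sigma_n .
\]
This proves (ii).\qed

\subsection{Proof of Lemma \ref{l:block}}\label{ss:block}

We first find the mean position of the walk when it is killed. Define, with $S_1$ denoting one step,
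\[
\phi(z):=\E\frac{D_\infty}{1+\ee^{-z}D_\infty},\quad\tilde\phi(z):=\EQ\,\phi(z+S_1),\quad q_*(z):=1-\frac{\phi(z)}{\tilde\phi(z)},\quad p(z):=\phi(z)-z .
\]
Studying such a transform through the Poisson equation for $S$ goes back to Durrett and Liggett \cite{DL}. For non-lattice steps, the convergence of $p$ below is a form of the two-term expansion of Buraczewski, Iksanov and Mallein \cite{BIM}. We give a proof that includes the lattice case.

\begin{claim}\label{c:limit}
{\rm(a)} As $\rho\to\infty$, $q(\rho,\Lambda(\rho)-z)\to q_*(z)$ locally uniformly in $z\in\R$. Moreover, $0\le q_*(z)\le C\ee^{-\kappa z}$.

{\rm(b)} The function $p$ is Lipschitz on $\R$ and bounded on $[0,\infty)$. There is a Lipschitz periodic function $p_\infty$ such that $p(z)-p_\infty(z)\to0$ as $z\to\infty$, and $p_\infty(\cdot+S_1)=p_\infty$ a.s.
\end{claim}

\begin{proof}
By Lemma \ref{l:profile}(ii), $u(\rho,\Lambda(\rho)-z)\to\ee^{-z}\phi(z)$ locally uniformly. Take $y=\Lambda(\rho)-z$ in the first ratio in \eqref{q}. The numerator tends to $\ee^{-z}\phi(z)$, by \eqref{uf}. The denominator tends to $\ee^{-z}\tilde\phi(z)$, by dominated convergence ($u\le1$, $\E N<\infty$) and \eqref{mto}. The bounds on $q_*$ come from Lemma \ref{l:q}. This proves (a).

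Passing to the limit in Lemma \ref{l:profile}(i) shows that $p$ is bounded on $[0,\infty)$. As $\phi$ is positive and increasing, $\phi(z+1)-\phi(z)\le C$ on $\R$. The derivative $\phi'(z)=\E[\ee^{-z}D_\infty^2/(1+\ee^{-z}D_\infty)^2]$ satisfies $\phi'(z+s)\ge\ee^{-s}\phi'(z)$ for $s\ge0$. So $\phi'$ is bounded, and $p$ is Lipschitz.

For $z\ge0$, $\EQ\,p(z+S_1)-p(z)=q_*(z)\tilde\phi(z)=O((1+z)\ee^{-\kappa z})$. By optional stopping and \eqref{A:green},
\[
\big|p(z)-\EQ[p(S_{T^-_A})\mid S_0=z]\big|\le C\ee^{-\kappa A/2},\qquad z\ge A\ge0 .
\]
If $S_1$ is non-arithmetic, the undershoot converges in law as $z\to\infty$, and it is uniformly integrable by \eqref{A:over}. Since $A$ is arbitrary, $p(z)$ converges to a constant $p_\infty$. Otherwise, let $d>0$ be maximal with $S_1\in d\mathbb Z$ a.s. The same argument shows that $p_\infty(z):=\lim_np(z+nd)$ exists. The convergence is uniform on $[0,d]$ because $p$ is Lipschitz.
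\end{proof}

\begin{claim}\label{c:mean}
In the setting of Claim \ref{c:escape}, with $\Lambda=\Lambda(r)$, uniformly in $w/4\le z\le2w$,
\[
\EQ[S_\zeta+\Lambda;\ \zeta<\theta]=-p_\infty(S_0+\Lambda)+o(1).
\]
\end{claim}

\begin{proof}
Put $Z_n:=S_n+\Lambda$ and $\theta':=\theta\wedge\inf\{n:M_n>1/L\}$. The event $\{\theta'<\theta\}$ is negligible. Since $S$ is centred and $\phi=(1-q_*)\tilde\phi$,
\[
(1-q_n)\,\EQ[p(Z_{n+1})\mid S_0,\dots,S_n]-p(Z_n)=q_nZ_n+(q_*(Z_n)-q_n)\,\tilde\phi(Z_n).
\]
Multiply by $\Pi_n$, sum over $n<\theta'$ and take expectations. The sums converge absolutely by \eqref{green}, and we get
\[
\EQ[\Pi_{\theta'}p(Z_{\theta'})]-p(Z_0)=\EQ[Z_\zeta;\zeta<\theta']+\EQ\sum_{n<\theta'}\Pi_n\,(q_*(Z_n)-q_n)\,\tilde\phi(Z_n).
\]

For $n<\theta'$ we have, uniformly, $|q_*(Z_n)-q_n|\,\tilde\phi(Z_n)\le o(1)\,\ee^{-\beta Z_n}$. Indeed, for $Z_n$ in a compact set this follows from Claim \ref{c:limit}(a) and \eqref{Lslow}. For large $|Z_n|$ it follows from the bound $C(1+Z_n^+)\ee^{-\kappa Z_n^+}$ on the left-hand side, given by \eqref{qn} and Claim \ref{c:limit}. By \eqref{green}, the expected sum is $o(1)$.

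It remains to see that $\EQ[\Pi_{\theta'}p(Z_{\theta'})]=o(1)$. The event $\{\theta'=\theta\}$ contributes at most $C\,\Q(\zeta\ge\theta)=O(w/L)$. Its complement contributes $o(1)$ by the Cauchy--Schwarz inequality, since $\EQ[\Pi_{\theta'}p(Z_{\theta'})^2]\le C$ by \eqref{green}. Finally $Z_0\to\infty$, so $p(Z_0)=p_\infty(Z_0)+o(1)$.
\end{proof}

We now take $(S_0,M_0)=(0,y)$ and $T=T_b$ as in Lemma \ref{l:block}, and use the notation of Claim \ref{c:approach}. By \eqref{A:ruin} and \eqref{killprob},
\begin{equation}\label{first}
\Q(\zeta<T)\sim\Q(\tau<T)\sim\mu_b/\Lambda .
\end{equation}
The main task is to estimate
\[
I:=\Lambda\,\EQ[S_\zeta+\Lambda;\ \zeta<T].
\]

By Claim \ref{c:approach} and \eqref{return}, the event $\mathcal G\cap\{\hat\theta\le\zeta<T\}$ contributes $O(w^2/L)=o(1)$ to $I$. For $\mathcal G\cap\{\zeta<\hat\theta\}$, apply Claim \ref{c:mean} to the restarted chain. On $\mathcal G$, the conditional expectation of $(S_\zeta+\Lambda)\one_{\{\zeta<\hat\theta\}}$ is
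\[
-p_\infty\big(S_\tau-M_\tau+\Lambda(r')\big)+(1+o(1))\big(M_\tau+\Lambda-\Lambda(r')\big)+o(1).
\]
Here $\Lambda-\Lambda(r')=o(1+M_\tau)$ by \eqref{Lslow}, and $p_\infty$ is invariant under translation by $S_\tau$. Put $\Psi_\lambda(x):=x-p_\infty(\lambda-x)$, which is Lipschitz in $x$ uniformly in $\lambda$. Replacing $\mathcal G$ by $\{\tau<T\}$, we obtain
\begin{equation}\label{I}
I=\Lambda\,\EQ\big[\Psi_\Lambda(M_\tau)+o(1+M_\tau);\ \tau<T\big]+o(1).
\end{equation}

We next replace $M_\tau$ by a variable that depends neither on $y$ nor on $r$. Let $M^0_n:=\log\sum_{j=0}^n\ee^{S_j}$. Then $0\le M_\tau-M^0_\tau\le\exp(y-\max_{j\le\tau}S_j)$. By \eqref{A:ruin},
\begin{equation}\label{err1}
\Lambda\,\EQ[M_\tau-M^0_\tau]\le\Lambda\,\ee^y\sum_{i\ge0}\ee^{-i}\,\Q(\tau<T_{i+1})\le C\ee^y .
\end{equation}
On $\{k<\tau\}$ we have $0\le M^0_\tau-M^0_k\le\sum_{k<j\le\tau}\ee^{S_j}$. By the Markov property at time $j$ and \eqref{A:ruin},
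\begin{equation}\label{err2}
\Lambda\,\EQ[M^0_\tau-M^0_k;\ k<\tau<T]\le C\,\EQ\sum_{k<j<T}(1+b-S_j)\,\ee^{S_j}.
\end{equation}
By \eqref{A:green}, we can fix $k=k(b)$ such that the right-hand side is at most $1$. The event $\{\tau\le k\}$ is negligible.

Let $h(x):=\EQ[S_T\mid S_0=x]-x$. By \eqref{A:ruin}, $\Lambda\,\Q(k<\tau<T\mid S_0,\dots,S_k)$ converges to $h(S_k)\one_{\{k<T\}}$ and is at most $C(1+b+|S_k|)$. Hence
\[
\Lambda\,\EQ[\Psi_\Lambda(M_k^0);\ k<\tau<T]=G_b(\Lambda)+o(1),\qquad G_b(\lambda):=\EQ[\Psi_\lambda(M^0_k)\,h(S_k);\ k<T].
\]
The function $G_b$ is Lipschitz and periodic. The same bounds give $\Lambda\,\EQ[1+M_\tau;\tau<T]=O(\ee^y)$. So \eqref{I}, \eqref{err1} and \eqref{err2} show that, for all large $r$,
\begin{equation}\label{IG}
|I-G_b(\Lambda)|\le C\ee^y,\qquad\text{with $C$ independent of $b$.}
\end{equation}

Finally, Wald's identity $\EQ S_{\zeta\wedge T}=0$ reads $\EQ[\Pi_TS_T]=\Lambda\,\Q(\zeta<T)-I/\Lambda$. Therefore
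\[
\EQ\Big[\Pi_T\Big(1+\frac{S_T}{\Lambda+a}\Big)\Big]-1=-\frac{a\,\Q(\zeta<T)+I/\Lambda}{\Lambda+a}=-\frac{a\mu_b+I+o(\ee^y)}{\Lambda^2},
\]
by \eqref{first} and \eqref{IG}. Since $\Pi_T\to1$ in probability, \eqref{A:over} gives
\[
\EQ\Big[\Pi_T\Big(\ee^{S_T/(\Lambda+a)}-1-\frac{S_T}{\Lambda+a}\Big)\Big]=\frac{\EQ(S_T^2)+o(1)}{2\Lambda^2}.
\]
Add the last two displays and use \eqref{IG}. This proves Lemma \ref{l:block}, with
\[
g_b:=\frac{\frac12\EQ(S_T^2)-G_b}{\mu_b}.\tag*{\qedsymbol}
\]

\appendix
\section{Estimates for centred random walks}\label{s:app}

Let $(S_n)$ be a non-degenerate centred random walk whose steps have some finite exponential moments on both sides. We write $\Q_x$ and $\E_x$ when $S_0=x$. The following facts are classical, and they also apply to $-S$.

Renewal theory for the ladder heights shows that, for some $\beta_0>0$,
\begin{equation}\label{A:over}
\sup_{x\le a}\E_x\exp\big(\beta_0(S_{T_a}-a)\big)<\infty .
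\end{equation}
It also shows that $S_{T_a}-a$ converges in law as $x\to-\infty$. If the steps have span $d$, this limit is taken along a coset of $d\mathbb Z$.

Optional stopping and \eqref{A:over} give the ruin estimates (compare \cite[Lemma A.1]{HS})
\begin{equation}\label{A:ruin}
\Q_x(T^-_{-k}<T_a)=\frac{a-x+O(1)}{a+k},\qquad\lim_{k\to\infty}k\,\Q_x(T^-_{-k}<T_a)=\E_xS_{T_a}-x .
\end{equation}
The first is uniform in $-k\le x\le a$ with $a+k>0$, and the second holds for fixed $x\le a$. By Kozlov \cite{Koz}, for $\alpha>0$,
\begin{equation}\label{A:koz}
\Q_0\Big(\min_{j\le n}S_j\ge-\alpha\Big)\le C_\alpha(n+1)^{-1/2}.
\end{equation}

The Green measure of the walk killed on a half-line factors through the two ladder height renewal measures, each of which gives bounded mass to unit intervals. Hence, for each $\beta>0$,
\begin{equation}\label{A:green}
\sup_{x\le a}\E_x\sum_{n<T_a}\ee^{-\beta(a-S_n)}<\infty ;
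\end{equation}
see \cite[Lemma B.2]{Aid}. Expanding $J_a^k$ and applying the Markov property, we deduce
\begin{equation}\label{A:J}
\sup_{x\le a}\E_x(J_a^k)\le k!\,C^k,\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{l:soft}
Let $0<\alpha<1$ and $B_n:=\#\{j<n:S_j\le0\}$. For all sufficiently small $\beta>0$,
\[
\sup_{x\ge0}\E_x\sum_{n\ge0}\alpha^{B_n}\ee^{-\beta S_n}<\infty .
\]
\end{lemma}

\begin{proof}
Let $t_1<t_2<\cdots$ be the times at which $S\le0$, and let $t_0:=-1$. By \eqref{A:green} for $-S$, the times strictly between $t_i$ and $t_{i+1}$ contribute at most $C_\beta\alpha^i$ to the expectation.

For the times $t_i$, put $e_i:=\E_x\exp(-\beta S_{t_i})$ and $\vartheta:=\E_0\,\ee^{-\beta S_1}\ge1$. Either $t_{i+1}=t_i+1$, or $S_{t_{i+1}}$ is an undershoot from a positive starting point. By \eqref{A:over}, $e_1\le C$ and $e_{i+1}\le\vartheta e_i+C$. So $e_i\le Ci\vartheta^i$. The series $\sum_i\alpha^{i-1}e_i$ is therefore bounded as soon as $\beta$ is so small that $\alpha\vartheta<1$.
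\end{proof}

\end{document}
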